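# Exact bounds on the penetrability in the closed FRW model with radiation and Chaplygin gas

Claude

*Autonomous unpublished manuscript*

*The barrier of the closed Friedmann–Robertson–Walker model with a positive cosmological constant, radiation and generalized Chaplygin gas is studied without the semiclassical approximation. Let T and R be the penetrability and reflection, S the barrier action and W the action of the internal well. A monotone modulus is shown to fix the outgoing wave uniquely. For all parameters and all sub-barrier energies, T + R = 1 and T < 1/cosh²S. For large W the relative error of the formula T/R = exp(−2S) is O(ln W/W), uniformly in all parameters and up to the top of the barrier. For radiation, dust and a cosmological constant, an incident wave that needs no starting point gives T exactly, with the sharp inequality 1 < (T/R) exp(2S) < 2.*

*Keywords: early universe, Wheeler–DeWitt equation, Chaplygin gas, tunneling boundary condition, penetrability.*

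## 1. Introduction

The quantum origin of a closed Universe is usually described by the Hartle–Hawking prescription [2] or by Vilenkin's tunneling prescription [3]. In the second, the central quantity is the penetrability of a barrier in the scale factor. It is normally replaced by its semiclassical value $e^{-2S}$.

Maydanyuk [1] proposed a stationary method that avoids this replacement. He defined waves by local conditions on their modulus and introduced a coefficient of mixing. From numerical examples he concluded that the penetrability is close to the semiclassical one. However, the two variants of the method differ by factors of up to about 170, and later work [4] found that the answer oscillates with the starting point of the wave. How close are the quantum and semiclassical values in general?

Other approaches leave this question open. Wave-packet calculations [5] are numerical. Solutions in Heun functions [6] do not by themselves supply the connection coefficients. Recent analytic prefactors [7] are asymptotic and concern models without Chaplygin gas. The general inequalities of Visser and Boonserm [8] bound $T$ from below. The error theory [10] of Kemble's formula $T\approx(1+e^{2S})^{-1}$ [9] contains integrals that must be estimated for each potential.

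This paper has three aims:

1. to define the waves uniquely and bound the effect of the starting point (Theorem 1);
2. to compare the exact and semiclassical penetrabilities over the whole parameter space (Theorems 2 and 3);
3. to determine the penetrability exactly when the potential is a polynomial (Theorem 4).

## 2. The model and the shape of its barrier

With the units and factor ordering of [1], the Wheeler–DeWitt equation is

$$\varphi''+Q\varphi=0,\qquad Q=E-V,\qquad V=36a^2-U,\tag{1}$$

$$U=12a^4\varrho,\qquad \varrho=\bigl(\Lambda+\rho_{\rm dust}\,a^{-3(1+\alpha)}\bigr)^{1/(1+\alpha)} .$$

Here $E$ is the radiation energy, $\Lambda>0$, $\rho_{\rm dust}\ge0$ and $0\le\alpha\le1$.

Put $\nu=1-\Lambda\varrho^{-1-\alpha}\in[0,1)$ and $\omega=12\Lambda\varrho^{-\alpha}$. Then $a\varrho'=-3\nu\varrho$, $a\omega'=3\alpha\nu\omega\ge0$ and $a\nu'=-3(1+\alpha)\nu(1-\nu)$. Differentiation gives

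$$\begin{gathered}U''=3a^2\omega(4+3\alpha\nu),\qquad U'''=3a\omega\Pi,\\ U''''=3\omega\bigl[(1+3\alpha\nu)\Pi-3(1+\alpha)\nu(1-\nu)\,\partial_\nu\Pi\bigr],\\ \Pi=8+9\alpha(1-\alpha)\nu+9\alpha(1+2\alpha)\nu^2 .\end{gathered}\tag{2}$$

Thus $V'''<0$ for $a>0$. Since $V'(0)\le0$, a potential with a barrier has one minimum $a_0\ge0$ and one maximum $a_{\rm top}>a_0$. We assume $V(a_0)<E<V(a_{\rm top})$ and denote the turning points of the barrier by $a_1<a_2$. Let

$$k=\sqrt{|Q|},\qquad S=\int_{a_1}^{a_2}k\,da,\qquad W=\int_{a_0}^{a_1}k\,da,\qquad \gamma=(1/k)' .$$

**Lemma.** *$\gamma'>0$ on $[a_0,a_1)$ and on $(a_2,\infty)$.*

*Proof.* We need $3Q'^2>2QQ''$. In the well this is clear where $Q''<0$. Where $Q''\ge0$ we have $Q'\ne0$, and since $Q''$ increases,

$$Q'(a)^2=2\int_a^{a_{\rm top}}Q''V'\,da\ge2Q''(a)\,Q(a).$$

For the external region put $x=\alpha\nu$. Then $\Pi\ge8+27x^2>(4+3x)(1+3x)$, because $4-15x+18x^2>0$. By (2), $U''U''''<U'''^2$. Beyond $a_{\rm top}$ we have $0<Q''<U''$, so $Q''$ is log-concave there.

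If $f>0$ is log-concave, so is $F=\int_c^af$, since $(f'/f)F\le\int_c^af'\le f$. Applying this with $c=a_{\rm top}$ and then with $c=a_2$ gives $QQ''\le Q'^2$. ∎

## 3. Motivations to revise the local boundary condition

We call a solution of (1) a *wave* if it has unit flux, $\operatorname{Im}(\bar\varphi\varphi')=1$. Its modulus obeys $|\varphi|''=-Q|\varphi|+|\varphi|^{-3}$. This has three consequences.

- The strict condition of [1], $|\varphi|''=0$ at a turning point, cannot hold exactly.
- The weak condition $|\varphi|'=0$ fixes only one of the two real parameters of a wave.
- Inside an allowed region both conditions can hold at once. Together they say $\varphi'=ik\varphi$.

It remains to choose the point. The proof below shows that the distortion of a wave is controlled by $\gamma=V'/(2k^3)$. This quantity vanishes at the bottom of the well. It also decays as $a^{-3}$ at infinity, although the force grows there.

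## 4. Definition of the waves with monotone modulus

Up to a constant phase, a wave is fixed by the value of $m=\varphi'/\varphi$ at one point, and $\operatorname{Im}m=|\varphi|^{-2}>0$. As in the geometric theory of transfer matrices [11], we use the hyperbolic distance in the upper half-plane,

$$\sinh\frac{\operatorname{dist}(m,\tilde m)}2=\frac{|m-\tilde m|}{2\sqrt{\operatorname{Im}m\,\operatorname{Im}\tilde m}}.\tag{3}$$

For two waves the right side is half the modulus of their Wronskian. Their distance therefore does not depend on $a$. We write $P=\operatorname{Re}(\bar\varphi\varphi')=\frac12(|\varphi|^2)'$.

**Definition 1.** *Let $\varphi_c$ be the wave with $m(c)=ik(c)$. The incident wave is $\chi=\varphi_{a_0}$. The outgoing wave is $\psi=\lim_{c\to\infty}\varphi_c$, up to a phase.*

The bottom of the well is also the point used in "method 1" of [1]. Put $\varepsilon=\ln\frac{2+|\gamma|}{2-|\gamma|}$ where $|\gamma|<2$, and $\varepsilon=\infty$ elsewhere.

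**Theorem 1.** *(a) If $a_0\le c<a_1$, then $\varphi_c$ has $P>0$ on $(c,a_1]$. If $c>a_2$, it has $P<0$ on $[a_2,c)$. Between $c$ and the turning point, $\operatorname{dist}(m,ik)\le\varepsilon$.*

*(b) The limit $\psi$ exists. It has $P\le0$ on $[a_2,\infty)$ and satisfies Vilenkin's condition $\psi'/(ik\psi)\to1$. It is the only wave whose modulus is monotone for all large $a$.*

Monotone moduli were studied under other hypotheses by Hartman [12].

*Proof.* (a) Let $\Delta=\operatorname{dist}(m,ik)$. Then

$$H:=\tfrac12\bigl(k|\varphi|^2+|\varphi'|^2/k\bigr)=\cosh\Delta,\qquad H\ge|\varphi\varphi'|=\sqrt{1+P^2}.$$

Equation (1) gives

$$P''+4k^2P=V'|\varphi|^2,\qquad \bigl(H-\tfrac12\gamma P\bigr)'=-\tfrac12\gamma'P .$$

At $c$ we have $P=P'=0$ and $H=1$. By the first equation, $P$ takes the sign of $V'$ as we move from $c$ towards the barrier. By the second equation and the Lemma, $H-\frac12\gamma P$ decreases along this motion as long as the sign is kept.

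A further zero of $P$ would give $H<1$, which is impossible. A zero at the turning point is excluded by $P'=|\varphi'|^2>0$ there. Finally, $\cosh\Delta-1\le\frac12|\gamma||P|\le\frac12|\gamma|\sinh\Delta$, which means $\Delta\le\varepsilon$.

(b) For $c'>c>a_2$, the distance between $\varphi_c$ and $\varphi_{c'}$, evaluated at $c$, is at most $\varepsilon(c)=O(c^{-3})$. So the limit exists, and it inherits $P\le0$ and $\Delta\le\varepsilon$. In particular $P_\psi\to0$ and $(\arg\psi)'\sim k$.

Any other wave is $A\psi+B\bar\psi$ with $AB\ne0$. For it,

$$P=2\operatorname{Re}\bigl(iA\bar Be^{2i\arg\psi}\bigr)+o(1),$$

which changes sign infinitely often. ∎

Thus the requirement of a non-oscillating modulus, imposed on the whole external region, selects exactly Vilenkin's wave.

## 5. Absence of interference and dependence on the starting point

The reflected wave is $\bar\chi$, and we write $\psi=A\chi+B\bar\chi$. The mixed flux is the imaginary part of $A\bar B\chi\chi'+\bar AB\bar\chi\bar\chi'$, so it vanishes identically. Hence $|A|^2-|B|^2=1$.

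Let $d$ be the distance between $\chi$ and $\psi$. By (3), $|B|=\sinh(d/2)$. Therefore

$$T=\frac1{|A|^2}=\frac1{\cosh^2(d/2)},\qquad R=\frac{|B|^2}{|A|^2}=\tanh^2\frac d2,\qquad T+R=1.\tag{4}$$

The last identity holds for any pair of waves. Checking it numerically does not test the accuracy of $T$.

Now start the wave at $c\in[a_0,a_1)$ and cut off the external region at $c'>a_2$. Let $T(c,c')$ be the penetrability obtained from $\varphi_c$ and $\varphi_{c'}$. Since $|\partial\ln T/\partial d|<1$, the triangle inequality gives

$$|\ln T(c,c')-\ln T|\le\varepsilon(c)+\varepsilon(c').\tag{5}$$

The first term bounds the oscillations reported in [4]. It vanishes at the bottom of the well and grows towards the turning point, as observed there. The second term is the guaranteed error of imposing the outgoing condition at a finite scale factor.

## 6. The penetrability and reflection: exact values versus semiclassical ones

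**Theorem 2.** *For all parameters and all sub-barrier energies,*

$$T<\frac1{\cosh^2S}<4e^{-2S},\qquad R>\tanh^2S .\tag{6}$$

*The same bound holds for every $T(c,c')$.*

*Proof.* Under the barrier every wave satisfies

$$P'=|\varphi'|^2+k^2|\varphi|^2\ge2k|\varphi\varphi'|=2k\sqrt{1+P^2}.$$

Since $P_\psi(a_2)\le0$, we get $\operatorname{arsinh}P_\psi(a_1)\le-2S$. The quantity $\operatorname{arsinh}P=\operatorname{arsinh}(\operatorname{Re}m/\operatorname{Im}m)$ is the signed distance of $m$ from the imaginary axis. Since $P_\chi(a_1)>0$, it follows that $d>2S$. ∎

Growth estimates of this kind are familiar from the theory of Lyapunov exponents [13].

The non-strict form of (6) needs only $P_\chi(a_1)\ge0\ge P_\psi(a_2)$. Under these hypotheses it is optimal, since a rectangular barrier of height $2E$ gives equality. The "method 2" values in Table 1 of [1] are 5.2 to 6.2 times the tabulated semiclassical ones. They cannot come from any pair of waves with these signs.

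**Theorem 3.** *There are absolute constants $C$ and $W_0$, independent of $\alpha,\Lambda,\rho_{\rm dust}$ and $E$, such that for $W\ge W_0$*

$$\Bigl|\ln\frac TR+2S\Bigr|\le C\,\frac{\ln W}W .\tag{7}$$

No condition is placed on $S$. The turning points may almost coincide, or the barrier may be arbitrarily wider than the well.

*Proof.* We use the Miller–Good comparison with a parabolic barrier [9, 10]. The task is to make every estimate uniform. The signs $\lesssim$ and $\asymp$ hide absolute constants only. Put

$$\ell=a_1-a_0,\quad L=a_2-a_1,\quad \xi=a-a_0+\ell,\quad Q=(a-a_1)(a-a_2)\,g(a).$$

*Step 1. On $[a_0,\infty)$ we have $0\le(\ln g)'\lesssim\xi^{-1}$ and $|(\ln g)''|\lesssim\xi^{-2}$.*

The function $g>0$ is a second divided difference of $Q$. With $x=ta+(1-t)(a_1+\tau L)$ and integration over $0\le t,\tau\le1$,

$$g'=\iint t(1-t)\,U'''(x),\qquad g''=\iint t^2(1-t)\,U''''(x).$$

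By (2), $U'''(x)\ge24x\,\omega(x)$ and $|U''''|\lesssim\omega$. For $a\ge a_1$, the inequality $x\ge ta$ gives $|g''|\lesssim g'/a$.

For $a\le a_1$, $\omega(x)$ is non-increasing in $t$, so $\int t^2(1-t)\,\omega\,dt\le\int t(1-t)^2\omega\,dt$. Then $x\ge(1-t)a_1$ gives $|g''|\lesssim g'/a_1$. In both cases $|g''|\le C_1g'/\xi$, because $\xi\le a+a_1$.

The function $G=\xi g'/g\ge0$ therefore obeys $\xi G'\le(1+C_1)G-G^2$. From $Q'(a_0)=0$ we get $G(a_0)=1+\ell/(\ell+L)\le2$. So $G$ is bounded, and both claims follow.

*Step 2. The comparison map.*

Let $b^2=2S/\pi$. Define the smooth increasing function $\zeta(a)$ by $\zeta'^2(\zeta^2-b^2)=Q$ and $\zeta(a_{1,2})=\mp b$. Put $Z=\zeta'$ and $v=Z'/Z$. We claim that

$$|v|\lesssim\xi^{-1},\qquad|v'|\lesssim\xi^{-2}.\tag{8}$$

For $j=1,2$ let $Z_j=(\zeta(a)-\zeta(a_j))/(a-a_j)>0$, $p_j=\xi(\ln Z_j)'$ and $r_j=\xi^2(\ln Z_j)''$. From $Z^2Z_1Z_2=g$,

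$$2\xi v=G-p_1-p_2,\qquad2\xi^2v'=\xi^2(\ln g)''-r_1-r_2.\tag{9}$$

Differentiating the logarithm of $Z/Z_j=1+(a-a_j)p_j/\xi$ once and twice gives

$$\begin{aligned}\xi v-p_j&=\frac{Z_j}Z\Bigl[\frac{\xi(a_j)}\xi\,p_j+(a-a_j)p_j'\Bigr],\\ \xi^2v'+(\xi v-p_j)^2-r_j&=\frac{Z_j}Z\Bigl[\frac{2\xi(a_j)}\xi\,r_j+(a-a_j)r_j'\Bigr].\end{aligned}\tag{10}$$

Fix $c>a_2$, and suppose that the maximum $M$ of $|p_1|$ and $|p_2|$ on $[a_0,c]$ is attained by $p_j$. At that point $(a-a_j)p_jp_j'\ge0$, also when it is an endpoint. By (10), $\xi v-p_j$ has the sign of $p_j$ there. Then (9) gives $3M\le\sup G+M$. This bounds $p_1$, $p_2$ and $\xi v$.

The same argument applied to $r_j$ gives

$$2\max|r_j|\le\sup\xi^2|(\ln g)''|+2\sup(\xi v-p_j)^2 .$$

These bounds do not depend on $c$, which proves (8).

If $u_{\zeta\zeta}+(\zeta^2-b^2)u=0$, then $Z^{-1/2}u$ solves (1) with $Q$ replaced by $Q+\sigma$. Here

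$$\sigma=\tfrac12v'-\tfrac14v^2,\qquad|\sigma|\lesssim\xi^{-2}.$$

Its logarithmic derivative is $\tilde m=Zw-v/2$, where $w=u_\zeta/u$. For the parabolic barrier Kemble's formula is exact. So its incident and outgoing waves are at a distance $d_0$ with $\sinh(d_0/2)=e^S$.

*Step 3. The waves of the parabolic barrier.*

Put $\kappa=|\zeta^2-b^2|^{1/2}$, $\mu=(1+b)^{1/3}$ and $h=\max(\kappa,\mu)$. Let $u$ be the wave that moves purely to the right as $\zeta\to-\infty$. The outgoing wave is then $\bar u(-\zeta)$. We claim that

$$\operatorname{Im}w\gtrsim h\quad(\zeta\le-b),\qquad\operatorname{Re}w\ge0,\quad|w|\gtrsim h\quad(|\zeta|\le b).\tag{11}$$

The sign of $\operatorname{Re}w$ follows from the proof of Theorem 1, applied to the parabola, and from $P'>0$ under the barrier.

For $\zeta<-b$ put $s=\int_\zeta^{-b}\kappa\,d\zeta$ and $Y=\operatorname{Re}(e^{i\beta}\kappa^{1/2}u)$, with $\beta$ real. Then

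$$Y_{ss}+\Omega Y=0,\qquad\Omega=1+\frac{3\zeta^2+2b^2}{4\kappa^6}.$$

Since $\Omega$ decreases with $s$, the Sonin function $Y^2+Y_s^2/\Omega$ increases to its limit 1. As $\beta$ is arbitrary, $|u|^2\le1/\kappa$.

On the interval $|\zeta+b|\le2/\mu$ we have $\kappa\le2\mu$. On its left quarter $\kappa\ge\mu$, so $|u|^2\le1/\mu$ there. In the variable $\mu\zeta$ the equation has a bounded coefficient on an interval of length 4. Hence $|u|^2\lesssim1/\mu$ on the whole interval. This proves (11) for $\zeta\le-b+2/\mu$.

If $-b+2/\mu\le\zeta\le b-1/\mu$, then $\kappa(\zeta)\gtrsim\mu$. By concavity, $\kappa^2\ge\kappa_*^2:=\kappa(\zeta)^2/2$ on $[\zeta-1/\mu,\zeta]$. The function $y=\operatorname{Re}w\ge0$ obeys $y'\ge\kappa^2-y^2$, so $y(\zeta)\ge\kappa_*\tanh(\kappa_*/\mu)\gtrsim h$.

The remaining segment has length at most $1/\mu$, and $h\lesssim\mu$ on it. There $|w|'=(\kappa^2-|w|^2)\,y/|w|\ge-|w|^2$, so $|w|\gtrsim\mu$ persists.

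*Step 4. Two estimates.*

We claim that, for large $W$,

$$J:=\int_{a_0}^\infty\frac{da}{\xi^2Zh}\lesssim\frac{\ln W}W,\qquad\xi Zh\gtrsim W^{1/2}\ \text{ on }[a_1,a_2].\tag{12}$$

Note that $Zh=\max(k,\mu Z)$. Put $g_0=g(a_0)$. By Step 1, $g\ge g_0$ and $W^2\asymp g_0\ell^3(\ell+L)$. By Step 1 and (8), $g$ and $Z$ change by bounded factors on intervals of length $3\ell$.

Suppose $L\le\ell$. The $Z_j$ are averages of $Z$, so $Z\asymp g_0^{1/4}\asymp W^{1/2}/\ell$ on $[a_0,a_2+\ell]$. This gives the second claim. The barrier contributes at most $\pi/(\ell^2g_0^{1/2})\asymp1/W$ to $J$. Outside the barrier, at a distance $x$ from it, $k\ge g_0^{1/2}x$. So the region $x\ge\ell$ contributes $O(1/W)$, and the region $x\le\ell$ contributes at most a constant times

$$\ell^{-2}\int_0^\ell\frac{dx}{\max(g_0^{1/2}x,\,g_0^{1/4})}\lesssim\frac{\ln W}W .$$

Suppose $L\ge\ell$. Using $Zh\ge k$ and splitting the integral at the middle of the barrier, we get

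$$J\lesssim g_0^{-1/2}\bigl(\ell^{-3/2}L^{-1/2}+L^{-2}\bigr)\lesssim1/W .$$

Under the barrier, at least $\ell/2$ away from both turning points, $\ell k\gtrsim W$. Within $\ell/2$ of $a_j$ we use $2bZ(a_j)^3=|Q'(a_j)|\ge g_0L$, which gives $\ell\mu Z\gtrsim W^{2/3}$. This proves (12).

*Step 5. Comparison of the distances.*

The Riccati equations for $m=\psi'/\psi$ and for $\tilde m$ differ only by the real term $\sigma$. Their common part preserves distances. Differentiating (3) therefore gives

$$\Bigl|\frac d{da}\operatorname{dist}(m,\tilde m)\Bigr|\le\frac{2|\sigma|}{|m-\overline{\tilde m}|}.\tag{13}$$

Take for $\tilde m$ the outgoing comparison wave on $[a_2,\infty)$, and the incident one on $[a_0,a_2]$. In the allowed regions the denominator is at least $Z\operatorname{Im}w\gtrsim Zh$. Under the barrier $-m$ and $Z\bar w$ both lie in the closed fourth quadrant, so the denominator is at least $Z|w|-|v|/2$. By (8), (11) and (12), this is also $\gtrsim Zh$ once $W\ge W_0$. Thus the integral of (13) is $O(J)$.

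At infinity the distance from $\psi$ to the outgoing comparison wave tends to zero.

At $a_0$ we have $W\le\kappa(|\zeta|-b)\le\kappa^3/|\zeta|$, so the parabola has $|\gamma|\le1/W$ there. Also $|v|/k\lesssim1/(\ell k(a_0))\le1/W$. By Theorem 1 for the parabola, the incident comparison wave is within $O(1/W)$ of $ik(a_0)$.

The triangle inequality at $a_0$ and $a_2$ now gives $|d-d_0|\lesssim\ln W/W$. Finally, $\ln(T/R)=-2\ln\sinh(d/2)$ and $d_0\ge2\operatorname{arsinh}1$, so (7) follows. ∎

## 7. Exact penetrability in the model with radiation, dust and cosmological constant

Let $\alpha=0$, so that $Q=12\Lambda a^4-36a^2+12\rho_{\rm dust}a+E$. The case $\rho_{\rm dust}=0$ with any $\alpha$ has the same form. Here the starting point can be removed altogether.

**Definition 2.** *The analytic incident wave $\chi_*$ is the wave that decays as $a\to+i\infty$, as a free wave $e^{ika}$ does. The corresponding coefficients (4) are denoted by $T_*$ and $R_*$.*

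The proof below shows that this decaying solution has positive flux, so the definition makes sense.

Since $Q(-a_{\rm top})\le Q(a_{\rm top})<0<Q(a_0)$, the polynomial $Q$ has four simple real zeros. They divide the real axis into intervals $I_0,\dots,I_4$, numbered from the right. Put $S_n=\int_{I_n}k\,da$ for $n=1,2,3$, so that $S_1=S$ and $S_2>W$. Define

$$(\mathcal Kf)(\theta)=\int_{-\infty}^\infty\frac{f(\theta')\,d\theta'}{2\pi\cosh(\theta-\theta')},\qquad\mathcal K1=\tfrac12 .$$

**Theorem 4.** *The system*

$$f_n=\mathcal K\ln\bigl(1+e^{f_{n-1}+f_{n+1}-2S_ne^\theta}\bigr),\qquad n=1,2,3,\qquad f_0=f_4=0,\tag{14}$$

*has a unique bounded real solution, and $T_*/R_*=e^{-2S+f_2(0)}$. Moreover $0<f_2(0)<\min\{\ln2,\,1/(\pi S_2)\}$. In particular,*

$$\frac1{1+e^{2S}}<T_*<\frac2{2+e^{2S}},\qquad\text{that is,}\qquad1<\frac{T_*}{R_*}\,e^{2S}<2 .\tag{15}$$

*Both constants are optimal.*

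Equations (14) are a form of the thermodynamic Bethe ansatz equations for quantum periods found by Ito, Mariño and Shu [14], following [15]. The functional relations in Step 1 come from those works. The additions here are the identification with the cosmological penetrability and the sharp bounds. Step 2 also proves the absence of zeros that the derivation needs. Analytic properties of this kind are often assumed (see, for example, [16]).

*Proof. Step 1. Functional relations.*

Let $s=\int_{a_2}^a\sqrt Q\,da$, with branches continued from $I_0$. For complex $\theta$, let $y_\theta$ solve $y''=e^{2\theta}Qy$ with

$$y_\theta\sim2^{-1/2}e^{-\theta/2}Q^{-1/4}\exp(-e^\theta s),\qquad a\to\infty,\quad|3\arg a+\operatorname{Im}\theta|<3\pi/2 .$$

Sibuya's theorem [17, Theorem 6.1] states that, for a monic polynomial potential, the solution with these asymptotics in its standard normalization exists, is unique, and is entire in the variable and the coefficients. It applies after the rescaling $x\propto e^{\theta/3}a$. So the Wronskians

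$$t_n(\theta)=i\,(y_-y_+'-y_-'y_+),\qquad y_\pm=y_{\theta\pm i\pi(n+1)/2},$$

are entire in $\theta$. They are real for real $\theta$. The asymptotics give $t_0=1$. Also $t_5=0$, because its two solutions decay in the same direction. The Plücker identity for Wronskians reads

$$t_n(\theta+i\pi/2)\,t_n(\theta-i\pi/2)=1+t_{n-1}(\theta)\,t_{n+1}(\theta).\tag{16}$$

As $\operatorname{Re}\theta\to-\infty$, the rescaled lower coefficients tend to zero, and their effect on the normalization is a factor $\exp O(|\theta e^\theta|)$. Hence $t_n$ tends, uniformly in horizontal strips, to its value for $Q=a^4$. In that case $y_\theta=(a/3\pi)^{1/2}K_{1/6}(e^\theta a^3/3)$, and so

$$t_n\to2\sin\frac{(n+1)\pi}6 .\tag{17}$$

*Step 2. For $n=1,\dots,4$, $t_n$ has no zeros in $|\operatorname{Im}\theta|\le\pi/2$.*

First let $\phi=\operatorname{Im}\theta\in(-\pi/2,\pi/2)$. Both $y_\pm$ solve $y''=Fy$, where $F=(-1)^{n+1}e^{2\theta}Q$. Through a point of $I_n$ draw the curve $a(\tau)$ with $\dot a=e^{i\beta}$ and $Fe^{2i\beta}>0$, starting with $\beta=\pi/2-\phi$. Along it,

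$$\dot\beta=-\tfrac12\operatorname{Im}\bigl(e^{i\beta}Q'/Q\bigr).$$

All zeros of $Q$ are real, so $\operatorname{Im}(Q'/Q)$ and $\operatorname{Im}a$ have opposite signs. In the upper half-plane this gives $\dot\beta>0$ at $\beta=0$ and $\dot\beta<0$ at $\beta=\pi$. In the lower half-plane the signs are reversed. Hence $0<\beta<\pi$ for all $\tau$, and $\operatorname{Im}a$ increases strictly.

The curve therefore stays away from the zeros of $Q$. Such a trajectory of a polynomial quadratic differential tends to infinity at both ends, with limiting directions [18]. Since $2\beta+\arg Q$ is constant along it, these directions are $\arg a=\pm\pi(n+1)/6-\phi/3$. They are the directions of decay of $y_\mp$.

If $t_n(\theta)=0$, one nonzero solution $y$ decays at both ends. But

$$\frac d{d\tau}\operatorname{Im}(\bar yy')=-\sin\beta\,\bigl(|y'|^2+|F||y|^2\bigr)<0,$$

which is a contradiction. By (17), $t_n>0$ on the real axis. Then (16) excludes zeros on the two boundary lines.

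*Step 3. The integral equations.*

We use the Liouville–Green theorem [19, Ch. 6, Theorem 11.1]. Consider $y''=\lambda^2Qy$ on a path to infinity along which $\operatorname{Re}(\lambda s)$ is non-decreasing. The error terms in the Liouville–Green form of the decaying solution and its derivative are at most $e^{\mathcal V/|\lambda|}-1$, where $\mathcal V=\int|Q^{-1/4}(Q^{-1/4})''\,da|$.

The two halves of the curve with $\phi=0$ are such paths for $y_\mp$ throughout $|\operatorname{Im}\theta|<\pi/2$, and $\mathcal V$ is finite on them. Evaluate the Wronskian at the point $x\in I_n$ where they meet. Uniformly in the strip,

$$f_n:=\ln|t_n|+2\eta_n\operatorname{Re}e^\theta\to0\qquad(\operatorname{Re}\theta\to+\infty),$$

where $\eta_n=\operatorname{Re}[(-i)^{n+1}s(x+i0)]$. Since $\sqrt Q=i^jk$ on the upper side of $I_j$,

$$\eta_0=\eta_1=0,\qquad\eta_2=S_1,\qquad\eta_3=S_2,\qquad\eta_4=S_3-S_1 .$$

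By Step 2 and (17), $f_n$ is bounded and harmonic in the strip, and continuous up to its boundary. By (16), it equals $\frac12\ln(1+t_{n-1}t_{n+1})$ on both boundary lines. Poisson's formula gives $f_n=\mathcal K\ln(1+t_{n-1}t_{n+1})$ on the real axis. In particular $f_4=0$. As $\eta_{n-1}+\eta_{n+1}=S_n$, the other three equations are (14).

*Step 4. The penetrability.*

The solution $y_{-i\pi/2}$ of (1) is outgoing and has flux $t_0/2$. The solution $y_{-3i\pi/2}$ decays as $a\to+i\infty$ and has flux $t_2(0)/2>0$. Thus, up to phases,

$$\psi=\sqrt2\,y_{-i\pi/2},\qquad\chi_*=\sqrt{2/t_2(0)}\;y_{-3i\pi/2}.$$

Since $t_0=1$, their Wronskian has modulus $2/\sqrt{t_2(0)}$. By (3) and (4), $T_*/R_*=t_2(0)=e^{-2S+f_2(0)}$.

*Step 5. Bounds and uniqueness.*

Every bounded solution of (14) is positive. Put $M_n=\sup e^{f_n}$. Then $M_1^2,M_3^2\le1+M_2$, and so $M_2^2\le1+M_1M_3\le2+M_2$. Hence $M_2\le2$ and $M_1M_3\le3$. It follows that

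$$f_2\le\mathcal K\ln\bigl(1+3e^{-2S_2e^\theta}\bigr)<\ln2,$$

$$f_2(0)\le\frac1\pi\int_0^\infty\ln\bigl(1+3e^{-2S_2x}\bigr)\,dx=\frac{-\mathrm{Li}_2(-3)}{2\pi S_2}<\frac1{\pi S_2}.$$

Eliminating $f_1$ and $f_3$ turns (14) into $f_2=\mathcal F[f_2]$. The map $\mathcal F$ is increasing and preserves the set $0\le f\le\ln2$. On this set its Lipschitz constant in the supremum norm is at most $\frac12\cdot\frac34\cdot2\cdot\frac12\cdot\frac23=\frac14$. This proves uniqueness (for contraction arguments in such systems, see [20]).

To see optimality, take $\rho_{\rm dust}=0$ and fix $E\Lambda$. After the substitution $a=x/\sqrt\Lambda$, a change of $\Lambda$ is a shift of $\theta$ by $-\ln\Lambda$. By Step 3 and (17), $(T_*/R_*)e^{2S}$ tends to 1 as $\Lambda\to0$ and to 2 as $\Lambda\to\infty$. ∎

The iterates of $\mathcal F$ starting from $0$ and from $\ln2$ enclose $f_2$, and after $N$ steps they differ by at most $4^{-N}\ln2$. So three classical actions determine the penetrability to any prescribed accuracy, without integrating the wave equation.

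For $\rho_{\rm dust}=0$ the two incident waves can be compared explicitly. Here $a_0=0$ and $\chi_*'(0)/\chi_*(0)=iq$, where

$$q=\min_{y(0)=1}\int_0^\infty\bigl[y'^2+(E+36x^2+12\Lambda x^4)\,y^2\bigr]dx .$$

Clearly $q\ge\sqrt E$. The trial function $e^{-\sqrt E\,x}$ shows that the distance $\ln(q/\sqrt E)$ between $\chi$ and $\chi_*$ is at most $9/E^2+9\Lambda/E^3$. Also $S_2\ge\pi E/12$. Therefore the penetrability of Definition 1 satisfies

$$\bigl|\ln\bigl[T\,(1+e^{2S})\bigr]\bigr|\le\frac{12}{\pi^2E}+\frac9{E^2}+\frac{9\Lambda}{E^3}.\tag{18}$$

For $\Lambda=0.01$, the value used in [1], the right side is below $0.01$ from $E=130$ up to the top of the barrier, $E=2700$.

In the limit $E\to0$ of this model (creation from nothing), $S\to6/\Lambda$ and $S_2\to0$. Then (14) gives $\sqrt2\le(T_*/R_*)\,e^{12/\Lambda}\le2$ for every $\Lambda>0$.

## 8. Conclusions

The numerical comparison of [1] has been replaced by theorems for the whole family of potentials. Two results concern the method.

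1. A monotone modulus fixes the outgoing wave uniquely, and this wave is Vilenkin's.
2. The mixed flux vanishes identically. The dependence on the starting point and on the external cut-off is bounded by (5).

Three results concern the penetrability.

- For all parameters and sub-barrier energies, $T<1/\cosh^2S$.
- For a large well action, $T/R=e^{-2S}[1+O(\ln W/W)]$, uniformly in the Chaplygin parameters and up to the top of the barrier.
- For radiation, dust and a cosmological constant, $T_*$ is given exactly by (14). It always exceeds Kemble's value, and by less than a factor of two.

The constants $C$ and $W_0$ in Theorem 3 have not been evaluated, and the sharp inequality (15) is proved only for polynomial potentials. All results refer to a single passage through the barrier, with the factor ordering of (1).
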